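\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Indirect diffusion in every dimension]{Indirect diffusion in every dimension:\\ a short proof of exponential equilibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reaction--diffusion system for $\mathcal U_1+\mathcal U_2\leftrightarrows\mathcal U_3+\mathcal U_4$ in which one species does not diffuse. Einav, Morgan and Tang proved that its solutions are global and converge to equilibrium uniformly and exponentially fast, provided that the dimension is at most two or that two of the diffusion coefficients are close. We give a short proof which treats all dimensions at once and needs no closeness condition. Duality, maximal regularity and $L^p$ bootstraps are replaced by pointwise estimates with the heat semigroup. All constants are explicit.
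\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reversible reactions with diffusion}
A reacting mixture in a closed vessel relaxes through two mechanisms. Diffusion flattens each concentration, and the reaction adjusts their proportions. An immobile species feels only the second one, so it can become homogeneous only by being converted into mobile species and produced again elsewhere. This is known as the \emph{indirect diffusion effect}. The purpose of this paper is to give a short quantitative proof of it for the standard four-species model.

\subsection{The setting}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded connected open set of class $C^{2+\varepsilon}$, and let $d_1,d_2,d_3>0$. Writing $f=u_1u_2-u_3u_4$, we study
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=-f,\quad i=1,2,&x\in\Omega,\ t>0,\\
\partial_tu_3-d_3\Delta u_3=f,&x\in\Omega,\ t>0,\\
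\partial_tu_4=f,&x\in\Omega,\ t>0,\\
\nabla u_i\cdot\nu=0,\quad i=1,2,3,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
The initial data $u_{i,0}\in C^2(\overline\Omega)$ are non-negative, and the first three satisfy the boundary condition. A \emph{classical solution} is continuous up to $t=0$ and of class $C^{2,1}$ for $t>0$. It conserves the masses
\begin{equation}\label{mass}
\int_\Omega(u_i+u_j)\,dx=M_{ij},\qquad i\in\{1,2\},\ j\in\{3,4\}.
\end{equation}
A positive constant state with these masses and with $u_{1,\infty}u_{2,\infty}=u_{3,\infty}u_{4,\infty}$ exists exactly when all $M_{ij}$ are positive, which we assume throughout. It is unique, and equals
\[
(u_{1,\infty},\dots,u_{4,\infty})=\frac{(M_{13}M_{14},\ M_{23}M_{24},\ M_{13}M_{23},\ M_{14}M_{24})}{|\Omega|\,(M_{13}+M_{24})}.
\]

\subsection{What is known}
When all four species diffuse, global classical solutions exist in every dimension, by the work of Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Sou}, and Fellner, Morgan and Tang \cite{FMT}. The proofs in \cite{CGV,FMT} rest on the H\"older continuity of a potential of the total concentration. Bouton, Desvillettes and Dietert \cite{BDD1} derived such a H\"older estimate with explicit constants, using the monotonicity of the potential in time to compare it with solutions of the heat equation. In \cite{BDD2} they gave a very short existence proof for $N\leq3$, again with four diffusing species. That paper also announces work on a degenerate case, which we have not seen.

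For \eqref{sys}, weak solutions were constructed in \cite{DFPV}. Strong solutions were obtained in \cite{CDF,DF15} for $N\leq2$, and for close diffusion coefficients. The large time behaviour was determined by Einav, Morgan and Tang \cite[Theorems 2 and 3]{EMT}. They proved global existence, boundedness and exponential convergence in $L^\infty(\Omega)$ when $N\leq2$, and when $N\geq3$ and
\begin{equation}\label{close}
\frac{|d_i-d_3|}{d_i+d_3}<\delta\qquad\text{for $i=1$ or $i=2$},
\end{equation}
where $\delta$ comes from a maximal regularity constant. They asked whether \eqref{close} can be dropped. Related degenerate systems have since been studied by Das and Hutridurga \cite{DH}, also under a closeness condition in high dimensions.

\subsection{The main result and the ideas behind it}

\begin{theorem}\label{main}
Let $N\geq1$ and $d_1,d_2,d_3>0$ be arbitrary. For all initial data as above, \eqref{sys} has a unique global classical solution. It is non-negative and bounded, and
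\begin{equation}\label{conv}
\sum_{i=1}^4\norm{u_i(t)-u_{i,\infty}}_{L^\infty(\Omega)}\leq Ke^{-\lambda t}\qquad\text{for all }t\geq0.
\end{equation}
The rate $\lambda>0$ depends only on $N$, $\Omega$, $d_1,d_2,d_3$ and the masses $M_{ij}$. The constant $K$ depends on these and on $\max_i\norm{u_{i,0}}_{L^\infty(\Omega)}$. Both are explicit.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains both theorems of \cite{EMT} and removes \eqref{close}. ``Explicit'' means computable from the listed quantities and the constants of $\Omega$ in \eqref{sob}--\eqref{analytic} below; no compactness argument is used. The statements in \cite{EMT} do not list the dependence of $K$ on the size of the data. It is present in the proofs there, and \eqref{conv} at $t=0$ shows that it cannot be avoided.
\end{remark}

Let $A$ be the maximum of the solution on a finite time interval. The proof compares two estimates.
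\begin{itemize}
\item The solution relaxes at a rate at least $cA^{-\theta}$, with $\theta<1$. It can therefore be large only for a time of order $A^\theta\log A$.
\item The diffusing species are bounded by a power of $\log A$. So is the speed at which $u_4$ can grow, since $\partial_tu_4\leq u_1u_2$.
\end{itemize}
Together they give $A\lesssim A^\theta(\log A)^k$ for some $k$, and this bounds $A$.

The first estimate uses the entropy method in square-root variables, as developed by Desvillettes and Fellner \cite{DF08}. From \cite{EMT} we take the idea of an entropy inequality whose constant involves an $L^q$ norm of the solution, and the idea of feeding the decay back into the bounds. Our proof of the inequality needs no distinction of cases. The second estimate rests on Lemma \ref{morrey}, which is a semigroup form of the H\"older estimate of \cite{CGV,FMT,BDD1}. To prove it, we observe that the heat semigroup turns the equation for $u_1+u_3$ into a one-dimensional transport equation, and we apply Widman's hole-filling trick \cite{Wid}.

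\medskip
\noindent\textbf{Outline.} The two estimates are proved, independently of each other, in Sections \ref{sec:entropy} and \ref{sec:bounds}. They are combined in Section \ref{sec:proof}, and Section \ref{sec:final} contains some closing comments.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\norm{\cdot}_p$ is the $L^p$ norm for the probability measure $dx/|\Omega|$, and $\overline g$ is the mean of $g$.
\item $P_s=e^{s\Delta}$ is the Neumann heat semigroup. It preserves positivity and constants.
\item We fix
\[
S=\sum_{i=1}^4u_{i,\infty},\qquad \theta=\frac{N+1}{N+2},\qquad A_0=\max\Big\{3,\max_i\norm{u_{i,0}}_\infty\Big\},\qquad t_*=\frac1{4A_0}.
\]
By \eqref{mass}, $\norm{u_i}_1\leq S$ for every $i$.
\item $C$ denotes constants that depend only on $N,\Omega,d_1,d_2,d_3$ and the $M_{ij}$. We call them \emph{structural}. Constants written $C_0$ may also depend on $A_0$. Both may change from line to line, and neither depends on the time interval.
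\end{itemize}

\medskip
\noindent\textbf{Classical tools.} We use the following three facts without proof.

(a) \emph{Local theory} (see \cite{Ama,Rot,Pie}). The system has a unique classical solution on a maximal interval $[0,T_{\max})$. It is non-negative, and $T_{\max}=\infty$ if it is bounded. With $d_4=0$ and the signs of \eqref{sys}, it satisfies Duhamel's formula
\begin{equation}\label{duhamel}
u_i(t)=P_{d_ih}u_i(t-h)\pm\int_0^hP_{d_is}f(t-s)\,ds,\qquad 0\leq h\leq t.
\end{equation}

(b) \emph{The Sobolev--Poincar\'e inequality}, with an exponent that is admissible for every $N$:
\begin{equation}\label{sob}
\norm{g-\overline g}_{2+2/N}\leq C\norm{\nabla g}_2,\qquad g\in H^1(\Omega).
\end{equation}

(c) \emph{Heat kernel bounds.} There is $\kappa=\kappa(\Omega)\geq1$ such that $P_s$ and its kernel $G_s$ satisfy
\begin{gather}
\kappa^{-1}s^{-N/2}e^{-\kappa|x-y|^2/s}\leq G_s(x,y)\leq\kappa s^{-N/2}e^{-|x-y|^2/(\kappa s)},\qquad 0<s\leq1,\label{gauss}\\
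\norm{\Delta P_sg}_\infty\leq\kappa s^{-1}\norm g_\infty,\qquad s>0.\label{analytic}
\end{gather}
The upper bound is in \cite[Section 1]{CKO}. So is the bounded analyticity of $P_s$ on $L^1$, of which \eqref{analytic} is the adjoint form. The lower bound is \cite[Theorem 3.1]{CK}; see also \cite{SC}.\footnote{The chain condition assumed in \cite{CK} holds here, because any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$. For nearby points use a segment or a boundary chart, and for distant points use connectedness and a finite cover. For $N=1$ the lower bound follows from the method of images.} Two immediate consequences of \eqref{gauss} are
\begin{gather}
\norm{P_sg}_\infty\leq C(1+s^{-N/2})\norm g_1\qquad\text{for }s>0,\label{smooth}\\
P_sg\leq\kappa^2(r/s)^{N/2}P_rg\qquad\text{for }g\geq0\text{ and }0<\kappa^2s\leq r\leq1.\label{harnack}
\end{gather}

\section{Indirect diffusion and the decay of the entropy}\label{sec:entropy}

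\subsection{The entropy inequality}
The relative entropy and its production are
\begin{align*}
H&=\frac1{|\Omega|}\int_\Omega\sum_{i=1}^4\Big(u_i\log\frac{u_i}{u_{i,\infty}}-u_i+u_{i,\infty}\Big)dx,\\
D&=\frac1{|\Omega|}\int_\Omega\Big(\sum_{i=1}^3d_i\frac{|\nabla u_i|^2}{u_i}+(u_1u_2-u_3u_4)\log\frac{u_1u_2}{u_3u_4}\Big)dx.
\end{align*}

\begin{lemma}\label{eep}
Let $A\geq3$, and let $u_1,\dots,u_4\in C^1(\overline\Omega)$ satisfy $0<u_i\leq A$ and \eqref{mass}. Then
\[
\norm{u_i-u_{i,\infty}}_1^2\leq CH,\qquad H\leq C\log A,\qquad H\leq CA^\theta D.
\]
\end{lemma}

\begin{proof}
Put $U_i=\sqrt{u_i}$, and introduce the numbers $E_i=\sqrt{u_{i,\infty}}$ and $V_i=\norm{U_i}_2$, which are at most $\sqrt S$. The function $\psi(y)=y^2\log y^2-y^2+1$ satisfies
\[
(y-1)^2\leq\psi(y)\leq2(1+\log^+y)(y-1)^2.
\]
The first bound holds because $\psi(y)-(y-1)^2=2y(y\log y-y+1)$. The second is Taylor's formula, since $\psi(1)=\psi'(1)=0$ and $\psi''=4+4\log y$. Taking $y=U_i/E_i$ gives
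\begin{equation}\label{compare}
\sum_{i=1}^4\norm{U_i-E_i}_2^2\leq H\leq C\log A\sum_{i=1}^4\norm{U_i-E_i}_2^2.
\end{equation}
The first two claims follow, using $\norm{u_i-u_{i,\infty}}_1\leq\norm{U_i+E_i}_2\norm{U_i-E_i}_2$. For the third, it is enough to show that
\begin{equation}\label{goal}
\norm{U_i-E_i}_2\leq C\eta\quad(i=1,\dots,4),\qquad\text{where }\eta=\big(A^{N/(N+1)}D\big)^{1/2},
\end{equation}
because $A^{N/(N+1)}\log A\leq CA^\theta$.

Since $(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$, we have
\[
D\geq4\sum_{i=1}^3d_i\norm{\nabla U_i}_2^2+4\norm{U_1U_2-U_3U_4}_2^2.
\]
Moreover $|V_i-\overline{U_i}|\leq\norm{U_i-\overline{U_i}}_2$. Thus \eqref{sob} yields
\begin{equation}\label{osc}
\norm{U_i-V_i}_{2+2/N}\leq C\sqrt D,\qquad i=1,2,3.
\end{equation}
Now write
\[
V_1V_2-V_3U_4=(U_1U_2-U_3U_4)-U_1(U_2-V_2)-V_2(U_1-V_1)+U_4(U_3-V_3).
\]
We apply H\"older's inequality with $\frac12=\frac1{2N+2}+\frac1{2+2/N}$. Together with \eqref{osc} and the bound $\norm{U_i}_{2N+2}^2=\norm{u_i}_{N+1}\leq(SA^N)^{1/(N+1)}$, it gives
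\begin{equation}\label{key}
|V_1V_2-V_3V_4|\leq\norm{V_1V_2-V_3U_4}_2\leq C\eta,
\end{equation}
where the first step is the reverse triangle inequality.

By \eqref{mass} there is a number $\xi$ such that $V_i^2=E_i^2+\xi$ for $i=1,2$ and $V_i^2=E_i^2-\xi$ for $i=3,4$. As $E_1E_2=E_3E_4$, we get
\[
V_1^2V_2^2-V_3^2V_4^2=S\xi.
\]
Hence $|\xi|\leq C\eta$ by \eqref{key}, and $|V_i-E_i|\leq|\xi|/E_i\leq C\eta$. With \eqref{osc}, this proves \eqref{goal} for $i\leq3$. For $i=4$ it follows from \eqref{key} and
\[
E_3(E_4-U_4)=(E_1E_2-V_1V_2)+(V_1V_2-V_3U_4)+(V_3-E_3)U_4.\qedhere
\]
\end{proof}

\subsection{Convergence under an upper bound}

\begin{proposition}\label{decay}
There are structural constants $C_1,c_1>0$ with the following property. If $A\geq3$ and $u_1,\dots,u_4\leq A$ on a time interval $[t_1,T]\subset[0,T_{\max})$, then
\[
\sum_{i=1}^4\norm{u_i(t)-u_{i,\infty}}_\infty\leq C_1A^3\exp\big(-c_1A^{-\theta}(t-t_1)\big),\qquad t_1\leq t\leq T.
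\]
\end{proposition}

\begin{proof}
We first check that all $u_i$ are positive on $\overline\Omega$ for $t>0$. The loss term in the equation for $u_i$ is a locally bounded multiple of $u_i$. So, by comparison, a species that is not identically zero never becomes so, and if it diffuses it is strictly positive at all later times. If $u_{1,0}\equiv0$, then $u_{3,0},u_{4,0}\not\equiv0$ because $M_{13},M_{14}>0$, and the source $u_3u_4$ of $u_1$ is non-trivial at every $t>0$. Thus $u_1>0$ in either case, and likewise $u_2>0$. The source $u_1u_2$ then makes $u_3$ and $u_4$ positive.

Consequently $H$ is continuous for $t\geq0$, and an integration by parts gives $H'=-D$ for $t>0$. Shift time so that $t_1=0$, and put $v_i=u_i-u_{i,\infty}$. By Lemma \ref{eep} we can choose $c_1\leq\min\{1,u_{3,\infty}/2\}$ so that $D\geq(N+2)\mu H$ with $\mu=c_1A^{-\theta}$. Gronwall's inequality and the other two bounds of that lemma give
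\[
\norm{v_i(t)}_1\leq CAe^{-(N/2+1)\mu t}.
\]
For $i\leq3$ and $t\geq1$, use \eqref{duhamel} with $h=e^{-\mu t}$. By \eqref{smooth} and $|f|\leq A^2$,
\[
\norm{v_i(t)}_\infty\leq Ch^{-N/2}\norm{v_i(t-h)}_1+hA^2\leq CA^2e^{-\mu t}.
\]
The resulting bound is trivial for $t\leq1$. Finally,
\[
\partial_tv_4+u_{3,\infty}v_4=u_2v_1+u_{1,\infty}v_2-u_4v_3,
\]
and the right-hand side has modulus at most $CA^3e^{-\mu t}$. Since $\mu\leq u_{3,\infty}/2$, integration gives $\norm{v_4(t)}_\infty\leq CA^3e^{-\mu t}$.
\end{proof}

\section{Bounds on the diffusing species}\label{sec:bounds}
The aim of this section is the following estimate.

\begin{proposition}\label{logbound}
There is a structural constant $\alpha\in(0,1)$ with the following property. If $A\geq3$ and $u_1,\dots,u_4\leq A$ on $[0,T]\subset[0,T_{\max})$, then
\[
u_1,u_2,u_3\leq C_0(\log A)^{2/\alpha}\qquad\text{on }[0,T].
\]
\end{proposition}

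\subsection{An auxiliary estimate}
Conservation of mass bounds $P_su_3$ by $Cs^{-N/2}$ for small $s$. To control a quadratic reaction, we need an exponent smaller than $1$ in place of $N/2$.

\begin{lemma}\label{morrey}
There is a structural constant $\alpha\in(0,1)$ such that
\[
\norm{P_s(u_1+u_3)(t)}_\infty\leq C_0(1+s^{\alpha-1})\qquad\text{for all }s>0,\ t_*\leq t<T_{\max}.
\]
\end{lemma}

\begin{proof}
Let $a=\min\{d_1,d_3\}$ and $b=\max\{d_1,d_3\}$. Fix $x\in\Omega$ and set
\[
m(t,s)=\big[P_s(u_1+u_3)(t)\big](x),\qquad J(t,s)=\big[P_s(d_1u_1+d_3u_3)(t)\big](x).
\]
We have $\partial_t(u_1+u_3)=\Delta(d_1u_1+d_3u_3)$, and $P_s\Delta=\partial_sP_s$ on functions that satisfy the Neumann condition. Therefore
\[
\partial_tm=\partial_sJ,\qquad 0\leq am\leq J\leq bm.
\]
In other words, $m$ is a density on the half-line $s>0$ that moves to the left with speed between $a$ and $b$. For an interval with moving endpoints $0<s_-(\tau)<s_+(\tau)$,
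\begin{equation}\label{transport}
\frac d{d\tau}\int_{s_-}^{s_+}m(t-\tau,s)\,ds=(s_+'m-J)(t-\tau,s_+)-(s_-'m-J)(t-\tau,s_-).
\end{equation}
This is non-negative if $(s_-',s_+')=(a,b)$, and non-positive if $(s_-',s_+')=(b,a)$.

Put $L=\kappa^2(1+b)+1>2$ and $\Gamma=\kappa^2(1+b)(L/a)^{N/2}>1$. Fix $t\geq t_*$, and let $F(h)=\int_0^hm(t,s)\,ds$. For $0<h\leq t_*/L$ we claim that
\begin{equation}\label{hole}
F(h)\leq\int_{ah}^{(1+b)h}m(t-h,s)\,ds\leq\Gamma\int_{(L-1)h}^{Lh}m(t-h,r)\,dr\leq\Gamma\int_h^{Lh}m(t,s)\,ds.
\end{equation}
The first inequality is \eqref{transport} for the intervals $[a\tau,h+b\tau]$, $0<\tau<h$. The second is \eqref{harnack}, since $\kappa^2s\leq r\leq1$ and $r/s\leq L/a$ on the two ranges of integration. The third is \eqref{transport} for the intervals $[h+b\tau,Lh+a\tau]$, which at $\tau=h$ contain $[(L-1)h,Lh]$.

The last term of \eqref{hole} equals $\Gamma(F(Lh)-F(h))$. Hence
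\[
F(h)\leq L^{-\alpha}F(Lh),\qquad\text{where }\alpha=\frac{\log(1+1/\Gamma)}{\log L}\in(0,1).
\]
As $F$ is non-decreasing, iteration gives $F(h)\leq(Lh/t_*)^\alpha F(t_*)$ for $h\leq t_*$. Furthermore, \eqref{hole} with $h=t_*/L$, \eqref{smooth} and \eqref{mass} show that
\[
F(t_*)\leq(1+\Gamma)\int_{t_*/L}^{t_*}m(t,s)\,ds\leq C_0.
\]
So $F(h)\leq C_0h^\alpha$ for $h\leq t_*$. If $2\kappa^2s\leq t_*$, we average \eqref{harnack} over $r\in[\kappa^2s,2\kappa^2s]$ and obtain
\[
m(t,s)\leq Cs^{-1}F(2\kappa^2s)\leq C_0s^{\alpha-1}.
\]
For larger $s$, \eqref{smooth} gives $m(t,s)\leq C_0$.
\end{proof}

\subsection{Proof of Proposition \ref{logbound}}
By \eqref{duhamel}, $y(t)=\max_i\norm{u_i(t)}_\infty$ satisfies $y(t)\leq A_0+\int_0^ty^2$. Therefore
\begin{equation}\label{layer}
y(t)\leq\frac{A_0}{1-A_0t}\leq2A_0\qquad\text{for }t\leq2t_*.
\end{equation}
Set
\[
B=1+\max_{\overline\Omega\times[0,T]}u_3,\qquad Y=B\log A\geq1.
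\]
In both steps below, \eqref{layer} allows us to assume that $2t_*<t\leq T$.

\medskip
\noindent\textbf{Step 1: $u_1,u_2\leq C_0Y$.} This is a pointwise substitute, with a logarithmic loss, for the $L^p$ duality estimate of Hollis, Martin and Pierre \cite{HMP}. For $i\in\{1,2\}$ and $0<s\leq t_*$, let $z(s)=P_{d_is}(u_i+u_3)(t-s)$. The reaction terms cancel, and
\[
z'(s)=(d_i-d_3)\Delta P_{d_is}u_3(t-s).
\]
Thus $\norm{z'(s)}_\infty\leq CB/s$ by \eqref{analytic}, while $\norm{z(t_*)}_\infty\leq C_0$ by \eqref{smooth}. With $h=t_*A^{-2}$, formula \eqref{duhamel} gives
\[
u_i(t)\leq z(h)+hA^2\leq C_0+CB\log(t_*/h)+1\leq C_0Y.
\]

\medskip
\noindent\textbf{Step 2: $u_3\leq C_0Y^{1-\alpha/2}$.} By Step 1, $f\leq u_1u_2\leq C_0Y^2$. For $0<h\leq t_*$, formula \eqref{duhamel} and Lemma \ref{morrey} yield
\[
u_3(t)\leq P_{d_3h}u_3(t-h)+C_0hY^2\leq C_0\big(h^{\alpha-1}+hY^2\big).
\]
The choice $h=t_*Y^{-2/(2-\alpha)}$ gives $u_3(t)\leq C_0Y^{1-\alpha/(2-\alpha)}\leq C_0Y^{1-\alpha/2}$.

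\medskip
By Step 2, $Y=B\log A\leq C_0Y^{1-\alpha/2}\log A$, so $Y\leq C_0(\log A)^{2/\alpha}$. Since $u_1,u_2,u_3\leq C_0Y$, the proposition follows.\qed

\section{Combining the decay and the bounds: Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T<T_{\max}$, and define
\[
A=\max\Big\{A_0,\ \max_i\max_{\overline\Omega\times[0,T]}u_i\Big\},\qquad t_0(A)=\frac3{c_1}A^\theta\log A,\qquad A_*=3+S+C_1.
\]
Note that $A_*$ is structural. Proposition \ref{decay} with $t_1=0$ shows that
\begin{equation}\label{absorb}
u_1,\dots,u_4\leq A_*\qquad\text{for }t_0(A)\leq t\leq T.
\end{equation}
For $t\leq\min\{t_0(A),T\}$, the inequality $\partial_tu_4\leq u_1u_2$ and Proposition \ref{logbound} give
\[
u_4(t)\leq A_0+C_0\,t_0(A)(\log A)^{4/\alpha}.
\]
The other three species are bounded by Proposition \ref{logbound} itself. Taking the maximum of these bounds, we find
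\[
A\leq C_0A^\theta(\log A)^{1+4/\alpha}\leq C_0A^{(1+\theta)/2}.
\]
Therefore $A\leq A_1:=C_0^{2/(1-\theta)}$, and $A_1$ does not depend on $T$. By the local theory the solution is global, and it is bounded by $A_1$ at all times.

Let $t_1=t_0(A_1)$. As in \eqref{absorb}, Proposition \ref{decay} shows that all $u_i$ are at most $A_*$ for $t\geq t_1$. We apply that proposition once more, now from time $t_1$ and with the bound $A_*$. The left-hand side of \eqref{conv} is then at most $C_1A_*^3\exp(-c_1A_*^{-\theta}(t-t_1))$ for $t\geq t_1$. For $t\leq t_1$ it is at most $C_1A_1^3$. This proves \eqref{conv} with
\[
\lambda=c_1A_*^{-\theta},\qquad K=C_1\max\{A_*,A_1\}^3e^{\lambda t_1},
\]
and $\lambda$ is structural, as claimed.
\end{proof}

\section{Closing remarks}\label{sec:final}
Theorem \ref{main} answers the first question in \cite[Section 5]{EMT}. We end with two comments on the scope of the argument.
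\begin{itemize}
\item Lemma \ref{morrey} uses nothing about the reaction except that it cancels in $u_1+u_3$ and preserves non-negativity. A large ratio between $d_1$ and $d_3$ makes $\alpha$ small, but this only changes a power of $\log A$ in Section \ref{sec:proof}. That is why no closeness condition appears.
\item The quadratic order of the reaction is used in Step 2 of Section \ref{sec:bounds}. With a source of size $Y^k$, that step closes when $k<1+1/(1-\alpha)$. Reactions of higher order with arbitrary diffusion coefficients are therefore not covered.
\end{itemize}

\end{document}
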